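\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\dd{\mathfrak d}
\def\SS{\mathscr S}
\def\MM{\mathscr M}
\def\LL{\mathcal L}
\def\EE{\mathcal E}

\title{Large deviation principle for empirical measures of once-reinforced
random walks on locally finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for the empirical measures of the
$\delta$ once-reinforced random walk on every connected locally finite graph,
for every $\delta>0$. This extends a theorem of Huang, Liu and Xiang for finite
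graphs. On every tree we find the rate function in closed form. For $\delta>1$
it is convex in the measure if and only if the graph is a tree, and on general
finite graphs it is NP-hard to compute. We also settle the conjecture that it
is differentiable and convex in $\delta>1$. Both assertions are false in
general. Differentiability holds on trees, and on every graph the rate function
is concave in $1/\delta$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E)$ be a connected locally finite simple graph with at least one
edge. Fix $x_0\in V$ and $\delta>0$. The $\delta$ once-reinforced random walk
($\delta$-ORRW) of Davis \cite{Dav} is the nearest-neighbour process
$(X_n)_{n\ge0}$ with $X_0=x_0$ defined as follows. Let $\EE_n$ be the set of
edges crossed in the first $n$ steps. Put $w_n(e)=\delta$ for $e\in\EE_n$ and
$w_n(e)=1$ otherwise. Then
\[
\P(X_{n+1}=y\mid X_0,\dots,X_n)=\frac{w_n(X_ny)}{\sum_{z\sim X_n}w_n(X_nz)},
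\qquad y\sim X_n .
\]
With $\dd$ denoting a Dirac mass, we study the empirical measures
\[
L^n=\frac1n\sum_{i=0}^{n-1}\dd_{X_i},\qquad
\LL^n=\frac1n\sum_{i=0}^{n-1}\dd_{(X_i,X_{i+1})}
\]
on $V$ and on the set $\vec E$ of directed edges.

\subsection{Overview of results}

For finite $G$, Huang, Liu and Xiang \cite[Theorems 2.6 and 2.7]{HLX} proved
that $L^n$ satisfies a large deviation principle (LDP), with a rate function
$I_\delta$ given by a variational problem over increasing sequences of
subgraphs. They showed that $I_\delta$ is continuous and nonincreasing in
$\delta$, and constant for $\delta\le1$. They evaluated it on the tree with
three vertices and left its evaluation open on larger graphs, including stars
and paths. They conjectured that it is differentiable and convex in $\delta>1$
\cite[Remark 2.8]{HLX}. They also left open whether the rate function of
$\LL^n$ is convex in the measure \cite[Section 5.2.2]{HLX}.

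We remove the finiteness hypothesis and answer these questions. On an infinite
graph the empirical measure loses mass, so we work with sub-probability measures
and the vague topology.

\begin{theorem}\label{overview}
For every connected locally finite graph and every $\delta>0$, the sequence
$(L^n)$ satisfies an LDP with a good rate function $I_\delta$. Moreover:
\begin{itemize}
\item[(i)] On every tree, $I_\delta$ is an explicit sum over the vertices.
\item[(ii)] $I_\delta(\nu)$ is concave in $1/\delta$. Where finite, it is $C^1$
in $\delta>1$ on trees. In general it is neither differentiable nor convex in
$\delta>1$.
\item[(iii)] For $\delta>1$, $I_\delta$ is convex in $\nu$ if and only if $G$ is
a tree. For each rational $\delta>1$, computing $I_\delta$ on finite graphs is
NP-hard.
\end{itemize}
\end{theorem}

Precise statements are Theorems \ref{ldp}--\ref{cycles}. There are two main
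ideas. For the LDP, we observe the walk in a finite window, in which only
finitely many weights can change. The error made at the boundary of the window
is controlled by an entropy inequality that needs no bound on the degrees. For
the rate function, we fix the edge by which each vertex is first entered. This
bounds the cost from below by a sum of one-vertex problems. The bound is exact
on trees. In the presence of cycles, different first entrances compete, and this
causes non-convexity, non-differentiability and hardness.

\subsection{Literature review}

\subsubsection{Background on ORRWs}

On trees, Collevecchio, Kious and Sidoravicius \cite{CKS} located the transition
between recurrence and transience. On $\Z^d$, Elboim and Kozma \cite{EK} proved
transience for $d\ge6$ and small reinforcement. Collevecchio and Tarr\`es
\cite{CT} and Bou-Rabee and Peres \cite{BP} proved lower bounds on the range,
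with stretched exponential tail estimates. The paper \cite{BP} also bounds the
expected local time at a site. Tails of cover times of finite graphs are studied
in \cite{HLX2}.

\subsubsection{Related works on the LDP}

For $\delta=1$ the subject goes back to Donsker and Varadhan \cite{DV}.
Reducible Markov chains can have non-convex rate functions \cite{Din}. Every
chain on a countable space satisfies a weak LDP, see Jiang and Wu \cite{JW} and
Daures \cite{Dau}. These results apply to the reducible chain $(X_n,\EE_n)$ and
give another route to the LDP when $G$ is finite. When $G$ is infinite, each
vertex corresponds to infinitely many states of this chain, and the contraction
principle is not available for its weak LDP. Compactifications that account for
escaping mass are treated in \cite{MV} for Brownian motion and in \cite{Fat}
for simple random walks on $\Z$. The LDP of \cite{BWZ} concerns a different
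class of self-interacting chains on finite sets, and \cite{CT} contains large
deviation bounds for the directed ORRW on finite graphs. We know of no earlier
LDP for the empirical measure of the ORRW with $\delta\ne1$ on an infinite graph.

The closest work is \cite{HLX}, from which we take the decomposition of a
trajectory according to its set of crossed edges. Our upper bound uses the
method of types, and our lower bound uses the usual change of measure \cite{DZ}.
Approximation of flows by finite cycles is used for Markov chains by Bertini,
Faggionato and Gabrielli \cite{BFG}. The idea that a reinforced walk on a tree
splits into one urn per vertex is due to Pemantle \cite{Pem}.

\subsection{Outline of the paper}

Section \ref{s2} gives the main results and three preliminary lemmas. Section
\ref{s3} proves the LDP and the general properties of $I_\delta$ as a function
of $\delta$. Section \ref{s4} treats trees and then graphs with cycles. The
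proofs of the lemmas are collected in Section \ref{s5}.

\section{Main results and preliminaries}\label{s2}

\subsection{Main results}

Throughout, $s=1/\delta$ and $0\log0=0$. Let $d(x)$ be the degree of $x$. For
$F\subset E$, let $V(F)$ be the set of endpoints of edges of $F$, and let
$d_F(x)$ be the number of edges of $F$ at $x$. Put
\[
D_k(x)=k+s\,(d(x)-k),\qquad D_F(x)=D_{d_F(x)}(x).
\]
If $\EE_n=F$ and $X_n=x$, the walk crosses a given edge $xy\in F$ with
probability $1/D_F(x)$. Let $\SS$ be the family of finite nonempty connected
sets $F\subset E$ with $x_0\in V(F)$.

A \emph{flow} is a summable function $\theta:\vec E\to[0,\infty)$. We write
$|\theta|$ for its total mass and $T\theta(x)=\theta(x)=\sum_y\theta(x,y)$ for
its marginal. It is \emph{balanced} at $x$ if $\sum_y\theta(y,x)=\theta(x)$, and
it is a \emph{circulation} if it is balanced everywhere. A symmetric flow is
identified with a function $c$ on $E$. If $\theta$ is \emph{carried by} $F$,
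that is, $\theta(x,y)=0$ for $xy\notin F$, define
\[
h_{F,x}(\theta)=\sum_{y\sim x}\theta(x,y)\log\frac{\theta(x,y)D_F(x)}{\theta(x)} .
\]
This is $\theta(x)$ times a relative entropy. It is continuous, convex and
positively homogeneous in $\theta$, hence subadditive, and
$0\le h_{F,x}(\theta)\le\theta(x)\log D_F(x)$.

\begin{definition}[Rate functions]\label{def}
A \emph{window} is a finite set $K\subset V$ containing $x_0$. Let $E(K)$ be the
set of edges with at least one endpoint in $K$. A \emph{$K$-decomposition} of a
flow $\theta$ is a finite sequence $(F_j,\theta_j)_{j\le m}$ such that
\begin{itemize}
\item[(1)] $F_1\subset\dots\subset F_m$ belong to $\SS$;
\item[(2)] $\theta_j$ is a flow carried by $F_j\cap E(K)$ and balanced at every
$x\in K$;
\item[(3)] $\sum_j\theta_j=\theta$ on both orientations of every edge of $E(K)$.
\end{itemize}
Its \emph{cost} is $\sum_j\sum_{x\in K}h_{F_j,x}(\theta_j)$. Let
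$\Lambda^K_\delta(\theta)$ be the infimum of the costs, with
$\inf\emptyset=\infty$, and put
\[
\Lambda_\delta(\theta)=\sup_K\Lambda_\delta^K(\theta),\qquad
I_\delta(\nu)=\inf\{\Lambda_\delta(\theta):T\theta=\nu\}.
\]
\end{definition}

Both functions are positively homogeneous, and we often use unnormalized
measures in computations. For finite $G$ one can take $K=V$. Writing
$\theta_j(x,y)=r_j\nu_j(x)q_j(x,y)$ then gives the formula of
\cite[Theorem 2.6]{HLX}.

For a finite set $A$, let $\MM(A)$ be the set of probability measures on $A$.
For a countably infinite set $A$, let it be the set of sub-probability measures.
With pointwise (vague) convergence, $\MM(A)$ is compact and metrizable. An LDP
means the upper bound for all closed sets and the lower bound for all open sets,
at speed $n$.

\begin{theorem}[LDP]\label{ldp}
For every $G$ and $\delta>0$, the sequences $(\LL^n)$ and $(L^n)$ satisfy the
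LDP in $\MM(\vec E)$ and $\MM(V)$, with good rate functions $\Lambda_\delta$ and
$I_\delta$.
\end{theorem}

\begin{remark}
On probability measures the vague and weak topologies agree. Thus $(L^n)$ also
satisfies the weak LDP in the space of probability measures. For infinite $G$,
an LDP with a good rate function is impossible in that space, since $(L^n)$ is
not tight there (Lemma \ref{escape}).
\end{remark}

When $G$ is a tree, we root it at $x_0$ and write $\pi(x)$ for the parent of
$x$.

\begin{theorem}[Closed form on trees]\label{tree}
Let $G$ be a tree and $\delta>1$. Then $I_\delta(\nu)=\infty$ unless
$\nu(x)=\sum_{y\sim x}c(xy)$ for some $c:E\to[0,\infty)$. Such a $c$ is unique:
$c(x\pi(x))=\sum_z(-1)^{\mathrm{dist}(x,z)}\nu(z)$, summed over $x$ and its
descendants. In this case
\begin{equation}\label{treeformula}
I_\delta(\nu)=\sum_{x:\,\nu(x)>0}\Big[c(x\pi(x))\log\frac{c(x\pi(x))}{M_x}
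+\sum_{y:\,\pi(y)=x}c(xy)\log\max\Big\{\frac{c(xy)}{M_x},\,1-\frac1\delta\Big\}\Big],
\end{equation}
where the first term is absent for $x=x_0$, and
\[
M_x=\max_S\frac{\sum_{e\in S}c(e)}{|S|+(d(x)-|S|)/\delta}.
\]
Here $S$ ranges over the nonempty sets of edges at $x$, and must contain
$x\pi(x)$ if $x\ne x_0$.
\end{theorem}

\begin{theorem}[Dependence on $\delta$]\label{delta}
\leavevmode
\begin{itemize}
\item[(a)] For every $G$ and $\nu$, the function $s\mapsto I_{1/s}(\nu)$ is
either identically infinite, or finite, concave, nondecreasing and constant on
$[1,\infty)$. In the finite case there is thus $\delta_c(\nu)\in[1,\infty]$ such
that $I_\delta(\nu)$ is constant for $\delta\le\delta_c(\nu)$ and strictly
decreasing for $\delta\ge\delta_c(\nu)$. It is differentiable outside a
countable set.
\item[(b)] On every finite graph with $|V|\ge3$ there is $\nu$ such that
$\delta\mapsto I_\delta(\nu)$ is not convex on $(1,\infty)$.
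\item[(c)] If $G$ is a tree and $I_1(\nu)<\infty$, then
$\delta\mapsto I_\delta(\nu)$ is $C^1$ on $(1,\infty)$, and
\[
1-1/\delta_c(\nu)=1\wedge\inf\{d(x)c(xy)/\nu(x):\ \nu(x)>0,\ \pi(y)=x\}.
\]
\item[(d)] There is a graph with five vertices on which, for every $\delta_0>1$,
some $I_\delta(\nu)$ is finite and not differentiable at $\delta_0$. There is a
graph of maximal degree four on which, for every countable
$Z\subset(1,\infty)$, some $I_\delta(\nu)$ is finite and not differentiable at
any point of $Z$.
\end{itemize}
\end{theorem}

A failure of convexity in $\delta$ can already be read off from the three-vertex
formula in \cite[Section 4.2]{HLX}. Part (b) shows that no finite graph with at
least three vertices avoids it. Part (d) shows that the word ``countable'' in
(a) cannot be improved. We do not classify the graphs with cycles on which
differentiability holds for all $\nu$.

\begin{theorem}[Graphs with cycles]\label{cycles}
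Fix $\delta>1$.
\begin{itemize}
\item[(a)] The following are equivalent: $G$ is a tree; $\Lambda_\delta$ is
convex; $I_\delta$ is convex.
\item[(b)] Let $\delta$ be rational. Given a finite graph, $x_0$, a rational
probability vector $\nu$ with $I_\delta(\nu)<\infty$ and a rational
$\varepsilon>0$, with numbers written in binary, it is NP-hard to compute
$I_\delta(\nu)$ to within $\varepsilon$.
\end{itemize}
\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, there is no formula for all finite graphs
that can be evaluated in polynomial time, as \eqref{treeformula} can.

\subsection{Finite windows}

\begin{lemma}\label{basic}
\leavevmode
\begin{itemize}
\item[(a)] $\Lambda_\delta^K$ is lower semicontinuous and nondecreasing in $K$.
It is finite exactly when $\theta$ is balanced on $K$, and then the infimum is
attained.
\item[(b)] If $\theta$ is a circulation carried by edges with both endpoints in
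$K$, then $\Lambda_\delta(\theta)=\Lambda^K_\delta(\theta)$.
\item[(c)] If $\nu$ is supported in $K$ and $I_\delta(\nu)<\infty$, then
$I_\delta(\nu)$ is the cost of a $K$-decomposition into symmetric flows of a
symmetric flow $c$ with $Tc=\nu$.
\end{itemize}
\end{lemma}

In the situations (b) and (c) we drop $K$ from the terminology.

\subsection{A one-vertex problem}

Let $\delta>1$ and $x\in V$. Let $w$ be a neighbour of $x$ or the symbol
$\varnothing$. For $c=(c_y)_{y\sim x}\ge0$, with $|c|=\sum_yc_y$, define
\[
\mathcal A_x^w=\Big\{\alpha\ge0:\ \sum_{y\sim x}\alpha_y=d(x),\
\alpha_y\ge1-s\text{ for }y\ne w\Big\},\qquad
J_x^w(c)=\max_{\alpha\in\mathcal A_x^w}\sum_{y\sim x}c_y\log\alpha_y .
\]
The function $J_x^w$ is convex, and $0\le J_x^w(c)\le|c|\log d(x)$. For a
neighbour $v$, take $\alpha_v=D_1(x)$ and all other coordinates equal to $1-s$.
This gives
\begin{equation}\label{T1}
J_x^w(c)\ge c_v\log D_1(x)+(|c|-c_v)\log(1-s).
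\end{equation}
If $w\notin\{\varnothing,v\}$ and $N\ge1$, we may instead take $\alpha_w=1/N$
and $\alpha_v=D_2(x)-1/N$, which gives
\begin{equation}\label{T2}
J_x^w(c)\ge c_v\log\big(D_2(x)-1/N\big)-c_w\log N+(|c|-c_v-c_w)\log(1-s).
\end{equation}

\begin{lemma}[First entrances]\label{entrance}
Let $\delta>1$ and let $(F_j,\theta_j)_{j\le m}$ be a $K$-decomposition of
$\theta$. There is a spanning tree of $F_m$ rooted at $x_0$, with parent map
$\pi$ and $\pi(x_0)=\varnothing$, such that
\[
\sum_jh_{F_j,x}(\theta_j)\ge J_x^{\pi(x)}(\theta(x,\cdot)),\qquad
x\in K\cap V(F_m).
\]
\end{lemma}

\begin{lemma}[Solution of the one-vertex problem]\label{local}
Let $c\neq0$. Put $M=\max_S\sum_{y\in S}c_y/D_{|S|}(x)$, where $S$ ranges over
the nonempty sets of neighbours of $x$, containing $w$ if $w\ne\varnothing$. Set
\[
\alpha_w=\frac{c_w}M,\quad\mu_w=M;\qquad
\alpha_y=\max\Big\{\frac{c_y}M,1-s\Big\},\quad
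\mu_y=\min\Big\{M,\frac{c_y}{1-s}\Big\}\quad(y\ne w).
\]
Then $\alpha$ attains the maximum defining $J_x^w(c)$. In particular $J_x^w$ is
continuous in $c$. It is $C^1$ in $s\in(0,1)$, with derivative
$\sum_y(M-\mu_y)\in[0,|c|/s]$.
\end{lemma}

\section{LDP and properties of the rate function}\label{s3}

The map $T$ is continuous, because $G$ is locally finite, and $T\LL^n=L^n$. By
Lemma \ref{basic}(a), $\Lambda_\delta$ is lower semicontinuous on a compact
space, so it is good. By the contraction principle \cite[Theorem 4.2.1]{DZ}, it
suffices to prove Theorem \ref{ldp} for $\LL^n$.

\subsection{The upper bound}

Let $C\subset\MM(\vec E)$ be closed. Fix a window $K$ and put $k=|E(K)|$.

\smallskip\noindent\textbf{Step 1: records.}
Call a step \emph{fresh} if it crosses an edge of $E(K)$ for the first time. The
first step is fresh, and there are $m\le k$ fresh steps among the first $n$.
After the $j$-th fresh step, $A_j=\EE_i\cap E(K)$ stays constant until the next
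one. Let $N_j$ count the directed crossings of edges of $E(K)$ strictly between
these two steps, or up to time $n$ if $j=m$. Then $N_j$ is carried by $A_j$, and
its inflow and outflow at each $x\in K$ differ by at most one. We call
$(A_j,N_j)_{j\le m}$ the \emph{record} of the path. The number of possible
records is at most polynomial in $n$.

\smallskip\noindent\textbf{Step 2: the probability of a record.}
Fix a record and $n\ge2$. Define a law $\Q$ on paths as follows. Suppose that
$X_i=x\in K$, $\EE_i\cap E(K)=A_j$ and $N_j(x)>0$. Then with probability $1-1/n$
the next vertex is drawn from $N_j(x,\cdot)/N_j(x)$, and with probability $1/n$
it is drawn by the ORRW rule. In all other situations the ORRW rule is used.

Along a path with the given record, each fresh step contributes at least $1/n$
to $\Q/\P$. Each step $(x,y)$ with $x\in K$ that is counted in $N_j$ contributes
at least $(1-1/n)N_j(x,y)D_{A_j}(x)/N_j(x)$. The remaining steps contribute $1$.
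Since $(1-1/n)^n\ge1/4$,
\[
\P(\text{the record is }(A_j,N_j)_j)\le
4n^k\exp\Big(-n\sum_j\sum_{x\in K}h_{A_j,x}(N_j/n)\Big).
\]

\smallskip\noindent\textbf{Step 3: passage to the limit.}
Take any sequence of paths of lengths $n\to\infty$ with $\LL^n\in C$. Along a
subsequence, $(A_j)_j$ is constant, $N_j/n\to\theta_j$ and
$\LL^n\to\theta\in C$. From any one of these paths we obtain
$F_1\subset\dots\subset F_m$ in $\SS$ with $F_j\cap E(K)=A_j$. Then
$(F_j,\theta_j)_j$ is a $K$-decomposition of $\theta$, and the sum in the
exponent converges to its cost. Therefore
\[
\limsup_{n\to\infty}\frac1n\log\P(\LL^n\in C)\le-\inf_C\Lambda_\delta^K .
\]
The functions $\Lambda^K_\delta$ are lower semicontinuous and increase with $K$,
and $C$ is compact. Hence $\sup_K\inf_C\Lambda^K_\delta=\inf_C\Lambda_\delta$,
which proves the upper bound. \qed

\subsection{The lower bound}

Two lemmas are needed when $G$ is infinite. The first reduces the problem to
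finitely supported flows. The second shows that the missing mass can escape at
no cost.

\begin{lemma}\label{truncate}
If $|\theta|\le1$ and $\Lambda_\delta(\theta)<\infty$, there are finitely
supported circulations $\theta^{(i)}\le\theta$ with
$|\theta-\theta^{(i)}|\to0$ and
$\limsup_i\Lambda_\delta(\theta^{(i)})\le\Lambda_\delta(\theta)$.
\end{lemma}

\begin{lemma}\label{escape}
Let $G$ be infinite. Start the ORRW at any vertex, with any set of edges already
reinforced. Then $\LL^n\to0$ pointwise, almost surely.
\end{lemma}

Let $O\subset\MM(\vec E)$ be open and let $\theta\in O$ satisfy
$\Lambda_\delta(\theta)<\infty$. We must show that
$\liminf_n n^{-1}\log\P(\LL^n\in O)\ge-\Lambda_\delta(\theta)$. By Lemma
\ref{truncate} we may assume that $\theta$ has finite support.

Take an optimal decomposition $(F_j,\theta_j)_{j\le m}$, and discard the zero
pieces. Split each $\theta_j$ into its restrictions to the connected components
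of its support, repeating the set $F_j$. The cost does not change. Each piece is
now a circulation with connected support, so the kernel
$q_j(x,y)=\theta_j(x,y)/\theta_j(x)$ is irreducible on that support, with
invariant law $T\theta_j/|\theta_j|$.

Define a law $\Q_n$ by performing the following for $j=1,\dots,m$.
\begin{itemize}
\item Follow a prescribed walk in $F_j$ that crosses every edge of $F_j$ and
ends in the support of $T\theta_j$. One such walk is fixed for each starting
vertex in $V(F_j)$, independently of $n$.
\item Make $\lfloor n|\theta_j|\rfloor$ steps of the Markov chain $q_j$.
\end{itemize}
After that, follow the ORRW rule forever.

During the run of $q_j$ the set of crossed edges is exactly $F_j$. The
prescribed walks contribute $O(1)$ to $\log(d\Q_n/d\P)$. The ergodic theorem for
finite irreducible chains therefore gives
\[
\frac1n\log\frac{d\Q_n}{d\P}\longrightarrow
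\sum_j\sum_xh_{F_j,x}(\theta_j)=\Lambda_\delta(\theta)
\quad\text{in $\Q_n$-probability}.
\]
It also shows that the first $n|\theta|+O(1)$ steps have crossing counts
$n\theta+o(n)$. If $G$ is finite, then $|\theta|=1$ and only $O(1)$ steps
remain. If $G$ is infinite, the remaining walk is an ORRW started in the finite
set $V(F_m)$ with $F_m$ reinforced (or the original walk, if $\theta=0$). By
Lemma \ref{escape} it crosses each fixed edge $o(n)$ times. In both cases
$\LL^n\to\theta$ in $\Q_n$-probability. For every $\varepsilon>0$ we obtain
\[
\P(\LL^n\in O)\ge e^{-n(\Lambda_\delta(\theta)+\varepsilon)}\,
\Q_n\Big(\LL^n\in O,\ \frac{d\Q_n}{d\P}\le e^{n(\Lambda_\delta(\theta)+\varepsilon)}\Big),
\]
and the last probability tends to $1$. This completes the proof of Theorem
\ref{ldp}. \qed

\subsection{Analytic properties in $\delta$}

\begin{proof}[Proof of Theorem \ref{delta}(a)]
The set of $K$-decompositions does not depend on $s$. Their costs depend on $s$
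only through the terms $\theta_j(x)\log D_{F_j}(x)$. The function
$s\mapsto\log D_F(x)$ is concave, with derivative in $[0,1/s]$. Concavity,
monotonicity and the bound $|\theta|\log(s'/s)$ on the increment over $[s,s']$
are preserved by infima and by increasing limits. So they hold for
$\Lambda^K_{1/s}$, $\Lambda_{1/s}$ and $I_{1/s}$.

Let $\theta$ be a circulation. At $s=1$ we have $D_F=d$, so by subadditivity a
single piece with $F\supset E(K)$ is optimal. The cost of this piece does not
depend on $s$. By monotonicity,
\begin{equation}\label{srw}
\Lambda_\delta(\theta)=\Lambda_1(\theta)
=\sum_x\sum_{y\sim x}\theta(x,y)\log\frac{d(x)\theta(x,y)}{\theta(x)},
\qquad\delta\le1.
\end{equation}
The remaining assertions hold for every finite concave nondecreasing function
that is constant on $[1,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}(b)]
Fix $x_1\sim x_0$ and $\varepsilon\in(0,1)$. Let $u=1$ on $\{x_0,x_1\}$ and
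$u=\varepsilon$ elsewhere. Put $U(x)=\sum_{y\sim x}u(y)$, $c(xy)=u(x)u(y)$ and
$\nu=Tc$.

The vector $\alpha_y=d(x)u(y)/U(x)$ has all coordinates at least $\varepsilon$.
If $0<1-s\le\varepsilon$, it lies in $\mathcal A_x^w$ for every $w$. For every
circulation $\theta$ with $T\theta=\nu$, Lemma \ref{entrance} and the balance of
$\theta$ give
\[
\Lambda_\delta(\theta)\ge\sum_{x,y}\theta(x,y)\log\frac{d(x)u(y)}{U(x)}
=\sum_x\nu(x)\log\frac{d(x)u(x)}{U(x)}=\Lambda_1(c)\ge I_1(\nu).
\]
Hence $I_\delta(\nu)=I_1(\nu)=\Lambda_1(c)$ for
$1\le\delta\le1/(1-\varepsilon)$.

As $\varepsilon\to0$, \eqref{srw} gives $\Lambda_1(c)\to\log(d(x_0)d(x_1))$. On
the other hand, we may put the flow on $x_0x_1$ in a piece with
$F_1=\{x_0x_1\}$, and the rest in a piece with $F_2=E$. This gives
\[
I_2(\nu)\le\log\frac{(d(x_0)+1)(d(x_1)+1)}4+O(\varepsilon).
\]
One of the two degrees exceeds $1$, so $I_2(\nu)<I_1(\nu)$ for small
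$\varepsilon$. A convex function cannot be constant on an interval and take a
smaller value later.
\end{proof}

\section{Trees and graphs with cycles}\label{s4}

In this section $\delta>1$. For an edge $uv$ we write $\chi_{uv}=\dd_u+\dd_v$.

\subsection{Trees}

\begin{proof}[Proof of Theorem \ref{tree}]
Let $\theta$ be a circulation. Summing the balance equations over $x$ and its
descendants gives $\theta(x,\pi(x))=\theta(\pi(x),x)$. So $\theta$ is a
symmetric flow $c$. The alternating sum in the statement recovers $c$ from $Tc$,
since all other edges cancel. All these sums converge absolutely.

Write $c_x=(c(xy))_{y\sim x}$. We claim that, for every connected window $K$,
\begin{equation}\label{treeK}
\Lambda^K_\delta(c)=\sum_{x\in K}J_x^{\pi(x)}(c_x).
\end{equation}
Letting $K\uparrow V$ and applying Lemma \ref{local} then gives
\eqref{treeformula}. The inequality $\ge$ in \eqref{treeK} is Lemma
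\ref{entrance}. For the converse we may assume that $c>0$ on $E(K)$, because the
left side is lower semicontinuous and the right side is continuous.

\smallskip\noindent\textbf{Step 1: gluing the local solutions.}
For $x\in K$, let $M_x$, $\alpha_x(y)$ and $\mu_x(y)$ be given by Lemma
\ref{local} with $w=\pi(x)$. They are positive, and
$c(xy)=\alpha_x(y)\mu_x(y)$. Working outwards from the root, choose $\kappa_x>0$
so that $\kappa_x\alpha_x(y)=\kappa_y\alpha_y(x)$ whenever $x,y\in K$ are
adjacent. Then
\[
\omega(xy)=\kappa_x\alpha_x(y),\qquad
\lambda(xy)=\frac{c(xy)}{\omega(xy)}=\frac{\mu_x(y)}{\kappa_x}\qquad(x\in K)
\]
are well defined functions on $E(K)$. For $u\ge0$ let
$F_u=\{e\in E(K):\lambda(e)>u\}$. At a vertex $x\in K\setminus\{x_0\}$, the
function $\lambda$ is largest on the parent edge. So every nonempty $F_u$
belongs to $\SS$. There are finitely many such sets, they are nested, and
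\[
c=\int_0^\infty\omega\mathbf 1_{F_u}\,du\quad\text{on }E(K).
\]
Grouping the values of $u$ with the same $F_u$ gives a $K$-decomposition of $c$.

\smallskip\noindent\textbf{Step 2: its cost.}
Let $x\in K\cap V(F_u)$, so that $u<M_x/\kappa_x$. If $xy\notin F_u$, then
$\mu_x(y)<M_x$, and hence $\alpha_x(y)=1-s$. Consequently
\[
\sum_{y:\,xy\in F_u}\alpha_x(y)=d(x)-(1-s)\big(d(x)-d_{F_u}(x)\big)=D_{F_u}(x).
\]
It follows that
$h_{F_u,x}(\omega\mathbf 1_{F_u})=\sum_{y:\,xy\in F_u}\omega(xy)\log\alpha_x(y)$.
The integral of this over $u$ is
$\sum_yc(xy)\log\alpha_x(y)=J_x^{\pi(x)}(c_x)$, which proves \eqref{treeK}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{delta}(c)]
We have $I_\delta(\nu)=\sum_xJ_x^{\pi(x)}(c_x)$. By Lemma \ref{local}, each term
is $C^1$ in $s$ with derivative in $[0,\nu(x)/s]$. So the sum is $C^1$ on
$(0,1)$.

Let $\nu(x)>0$. Without the constraints $\alpha_y\ge1-s$, the unique maximizer
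at $x$ is $d(x)c_x/\nu(x)$, and the maximum is the term of $x$ in \eqref{srw}.
Thus $I_\delta(\nu)=I_1(\nu)$ if and only if all these vectors satisfy the
constraints. This is the formula for $\delta_c(\nu)$.
\end{proof}

\subsection{Star-shaped graphs, path graphs and $\Z$}

Consider a star with centre $x_0$ and leaves $v_1,\dots,v_b$, labelled so that
$\nu(v_1)\ge\dots\ge\nu(v_b)$. If $\nu(x_0)=1/2$, then \eqref{treeformula} reads
\[
I_\delta(\nu)=\sum_{i=1}^b\nu(v_i)\log\max\Big\{\frac{\nu(v_i)}M,1-\frac1\delta\Big\},
\qquad M=\max_{k\le b}\frac{\nu(v_1)+\dots+\nu(v_k)}{k+(b-k)/\delta}.
\]
On a path or on $\Z$, leaves contribute nothing. A vertex of degree two
contributes
\[
\begin{cases}
a\log\frac{2a}{a+b}+b\log\frac{2b}{a+b},&(\delta+1)b\ge(\delta-1)a,\\[2pt]
a\log\frac{\delta+1}\delta+b\log\frac{\delta-1}\delta,&\text{otherwise},
\end{cases}
\]
where $a$ is the value of $c$ on its parent edge and $b$ the value on its other
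edge. At $x_0$, take $a$ to be the larger of the two values. On three vertices
we recover the formulas of \cite[Section 4.2]{HLX}.

\subsection{A square with a pendant edge}

\begin{proof}[Proof of Theorem \ref{delta}(d)]
Let $G_*$ be the cycle $x_0,y,b,z,x_0$ with a pendant edge attached at $z$. Put
\[
\nu_t=t\chi_{by}+(1-t)\chi_{bz},\qquad\sigma=\frac s{1-s},\qquad
\phi(u)=\log\frac{2+u}{1+u}.
\]
Only one circulation has marginal $\nu_t$. Note that
$\log(D_2(x)/D_1(x))=\phi(d(x)\sigma)$.

\smallskip\noindent\textbf{Step 1: the value.}
We claim that, for $(1-s)/2\le t\le1/2$,
\begin{equation}\label{kink}
I_\delta(\nu_t)=t\log\big(2tD_1(y)\big)+(1-t)\log\big(2(1-t)D_1(z)\big)
+\min\{t\phi(2\sigma),(1-t)\phi(3\sigma)\}.
\end{equation}
A single piece with $F=\{x_0y,yb,bz\}$ or $F=\{x_0z,zb,by\}$ gives $\le$. For
the converse apply Lemma \ref{entrance}. Since $\pi(b)\in\{y,z\}$, one of $y,z$
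has parent $x_0$. At that vertex use \eqref{T2} with $N\to\infty$, and at the
other use \eqref{T1}. At $b$ use $\alpha=(2t,2(1-t))$. This gives $\ge$.

\smallskip\noindent\textbf{Step 2: a transversal crossing.}
Given $\delta_0>1$, choose $t<1/2$ so that the two terms of the minimum agree at
$\delta_0$. The function $(1+u)\phi(u)$ is increasing, so at $\delta_0$
\[
\frac{1-t}t=\frac{\phi(2\sigma)}{\phi(3\sigma)}<\frac{1+3\sigma}{1+2\sigma}
<1+2\sigma=\frac{1+s}{1-s}.
\]
Thus $t>(1-s)/2$, and \eqref{kink} holds near $\delta_0$. The function
$(2+u)\phi(u)$ is decreasing, so
\[
-\frac{u\phi'(u)}{\phi(u)}=\frac u{1+u}\cdot\frac1{(2+u)\phi(u)}
\]
is strictly increasing. Hence $\phi(2\sigma)$ and $\phi(3\sigma)$ have different
logarithmic derivatives in $\sigma$. The two terms of the minimum therefore have
different derivatives at $\delta_0$, and $I_\delta(\nu_t)$ is not differentiable
there.

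\smallskip\noindent\textbf{Step 3: countably many points.}
Take a ray starting at $x_0$, and glue a copy of $G_*$ by its root to each
vertex of the ray. Let $Z\subset\{\delta_1,\delta_2,\dots\}\subset(1,\infty)$.
On the $j$-th copy put the measure $\nu^{(j)}=2^{-j-1}\nu_{t_j}$, where $t_j$ is
chosen for $\delta_j$ as in Step 2. Let $\nu=\sum_j\nu^{(j)}$.

Let $K$ consist of the first finitely many copies. A $K$-decomposition restricts
to a decomposition in each of these copies. Conversely, decompositions in the
copies can be concatenated, because the ray carries no mass. Hence
$I_\delta(\nu)=\sum_jI^{G_*}_\delta(\nu^{(j)})$, and the sum is finite. All its
terms are concave in $s$, so the jumps of their derivatives cannot cancel.
\end{proof}

\subsection{Convexity in the measure}

\begin{proof}[Proof of Theorem \ref{cycles}(a)]
On a tree, $\Lambda_\delta$ equals the convex function $\sum_xJ_x^{\pi(x)}$ on
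symmetric flows and is infinite elsewhere. On any graph, convexity of
$\Lambda_\delta$ implies that of $I_\delta$, since $T$ is linear. It remains to
show that $I_\delta$ is not convex when $G$ has a cycle.

Let $\mathcal B$ be a maximal $2$-connected subgraph containing a cycle. All
paths from $x_0$ to $\mathcal B$ first meet it at the same vertex $r$, with
$r=x_0$ if $x_0\in\mathcal B$. If $v\ne r$ is a vertex of $\mathcal B$, then
$v\neq x_0$, and every other vertex of $\mathcal B$ can be reached from $x_0$
without visiting $v$. Choose $b\in\mathcal B\setminus\{r\}$ with $d(b)$ minimal,
and two distinct neighbours $y,z$ of $b$ in $\mathcal B$. Write $D_k=D_k(b)$.

\smallskip\noindent\textbf{Case 1: some $a\in\{y,z\}\setminus\{r\}$ has
$d(a)=d(b)$.}
Choose a self-avoiding path from $x_0$ to $a$ that avoids $b$, with last edge
$ua$. Choose another from $x_0$ to $b$ that avoids $a$, with last edge $vb$. For
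large $N$ put
\[
\nu_1=N\chi_{ab}+2\chi_{ua},\qquad\nu_2=N\chi_{ab}+2\chi_{vb},\qquad
\nu=\tfrac12(\nu_1+\nu_2).
\]
A single piece, with $F$ equal to the corresponding path together with $ab$,
gives
\begin{equation}\label{c1}
I_\delta(\nu_i)\le N\log(D_1D_2)-2\log N+O(1),\qquad i=1,2.
\end{equation}

Let $c$ be a symmetric flow with $Tc=\nu$. Then $c\le1$ on every edge other than
$ab$. Indeed, if $u\ne v$ this follows from $\nu(u)=\nu(v)=1$. If $u=v$, then
$c$ lives on a triangle and is determined by $\nu$. In particular
$c(ab)=N+O(1)$.

Apply Lemma \ref{entrance} to an optimal symmetric decomposition, and let
$\{x,x'\}=\{a,b\}$. By \eqref{T1}, the cost at $x$ is at least
$N\log D_1-O(1)$. If $\pi(x)\ne x'$, then by \eqref{T2} it is at least
$N\log D_2-\log N-O(1)$. We cannot have both $\pi(a)=b$ and $\pi(b)=a$. Hence
\[
I_\delta(\nu)\ge N\log(D_1D_2)-\log N-O(1).
\]
For large $N$, this and \eqref{c1} rule out convexity.

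\smallskip\noindent\textbf{Case 2: each of $y,z$ equals $r$ or has degree larger
than $d(b)$.}
For $c=(c_y,c_z)\ge0$ let $\nu_c=c_y\chi_{by}+c_z\chi_{bz}$. Since
$\nu_c(b)=\nu_c(y)+\nu_c(z)$, the only symmetric flow with this marginal takes
the values $c_y,c_z$ on $by,bz$ and vanishes elsewhere. For $F\in\SS$ define
$\xi_F\in[0,\infty)^2$ by
\[
\xi_F(v)=\frac{\mathbf 1_{\{bv\in F\}}}{D_F(b)D_F(v)},\qquad v\in\{y,z\}.
\]
These vectors form a finite set $\Xi$. A symmetric piece $(F,c')$ has cost
\begin{equation}\label{piece}
\sum_{v\in\{y,z\}}c'_v\log\frac{c'_v}{|c'|\,\xi_F(v)} .
\end{equation}

\smallskip\noindent\textbf{Step 1: the shape of $\Xi$.}
Put $\bar D_v=D_1(v)$ if $v=x_0$, and $\bar D_v=D_2(v)$ otherwise. Let $e_v$ be
the vector with $v$-coordinate $1/(D_1\bar D_v)$ and other coordinate $0$. A
self-avoiding path from $x_0$ to $v$ that avoids $b$, followed by $vb$, shows
that $e_v\in\Xi$.

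Let $bv\in F$. If $d_F(b)=1$ or $v=r$, the connectedness of $F$ forces
$D_F(v)\ge\bar D_v$. If $v\ne r$, then
\[
D_2D_1(v)-D_1D_2(v)=s(1-s)(d(v)-d(b))>0.
\]
It follows that $\xi_F(v)\le e_v(v)$, with equality only if $d_F(b)=1$ and
$D_F(v)=\bar D_v$. So $e_v$ is the unique point of $\Xi$ with largest
$v$-coordinate. Setting $\xi^*(v)=1/(D_2\bar D_v)$, we also get
\begin{equation}\label{nested}
\xi_F=e_v,\quad F\cup\{by,bz\}\subset F'\quad\Longrightarrow\quad
\xi_{F'}(v)\le\xi^*(v).
\end{equation}

Take a self-avoiding path from $x_0$ that avoids $b$ and stops at its first
visit to $\{y,z\}$, and add $by$ and $bz$. The resulting vector $\xi^\circ$
equals $\xi^*$ in one coordinate and exceeds it in the other. Since $2D_1>D_2$,
the points $\xi^*$ and $\xi^\circ$ lie strictly above the segment $[e_y,e_z]$.

Let $\Gamma$ be the set of points of the convex hull of $\Xi$ that are maximal
for the coordinatewise order. It is a polygonal line from $e_z$ to $e_y$ with at
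least two sides. It meets the axes only at its endpoints, and each side has a
normal vector with positive coordinates.

\smallskip\noindent\textbf{Step 2: what convexity would imply.}
Suppose that $I_\delta$ is convex. Fix a side $\Sigma$ of $\Gamma$. Choose
$\beta>0$ with $\beta\cdot\xi\le1$ on $\Xi$ and equality exactly on
$\Sigma\cap\Xi$. By the log-sum inequality, \eqref{piece} is at least
$\sum_vc'_v\log\beta_v$. For $c'\neq0$, equality holds if and only if
$\xi_F\in\Sigma$ and $c'_v=|c'|\beta_v\xi_F(v)$ for both $v$.

Thus $I_\delta(\nu_c)\ge\sum_vc_v\log\beta_v$, with equality when
$c_v=\beta_v\xi(v)$ and $\xi$ is an endpoint of $\Sigma$. By convexity, equality
holds for every $\xi\in\Sigma$. Then it holds for each nonzero piece of an
optimal symmetric decomposition. Hence every $\xi\in\Sigma$ is a convex
combination of points $\xi_{F_1},\dots,\xi_{F_m}\in\Sigma$ with
$F_1\subset\dots\subset F_m$.

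If $F\subset F'$ contain the same edges among $by,bz$, then $\xi_{F'}\le\xi_F$.
If both points lie on $\Gamma$, they coincide. So the sequence $(\xi_{F_j})$
takes at most two values. If it takes two, then by \eqref{nested} they are $e_v$
and a point $\xi'$ with $\xi'(v)\le\xi^*(v)$.

As $\Xi$ is finite, $\Sigma$ is covered by finitely many such segments
$[e_v,\xi']\subset\Sigma$. Since $\Sigma\ne[e_y,e_z]$, it is itself one of them.
This holds for every side. So $\Gamma$ has exactly two sides, and their common
vertex is at most $\xi^*$ in both coordinates. That vertex is not maximal,
because of $\xi^\circ$. This is a contradiction.
\end{proof}

\subsection{Computational hardness}

\begin{proof}[Proof of Theorem \ref{cycles}(b)]
We use the following fact, a consequence of the strong NP-completeness of
\textsc{3-Partition} \cite{GJ}. Given positive integers $m_1,\dots,m_n$, $k$ and
$B$, written in unary, with $\sum_im_i=kB=:m$, it is NP-complete to decide
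whether the $m_i$ can be split into $k$ groups of sum $B$.

Join $x_0$ to vertices $v_1,\dots,v_k$. Join every $v_j$ to vertices
$a_1,\dots,a_n$, and attach a leaf $b_i$ to each $a_i$. For an integer $N\ge1$
put
\[
\nu(x_0)=0,\quad\nu(v_j)=B,\quad\nu(a_i)=N+m_i,\quad\nu(b_i)=N,\qquad
D=D_2(a_i)\le k+1.
\]
The symmetric flows with marginal $\nu$ are those with $c(a_ib_i)=N$,
$c(x_0v_j)=0$, $\sum_jc(a_iv_j)=m_i$ and $\sum_ic(a_iv_j)=B$. Such flows exist.

Suppose that a splitting exists, with $m_i$ in group $j(i)$. Put
$c(a_iv_{j(i)})=m_i$, and use one piece whose set consists of the edges
$x_0v_j$, $a_iv_{j(i)}$ and $a_ib_i$. The cost is $0$ at $b_i$, at most
$B\log(n+1)$ at $v_j$, and at most $N\log D+m_i\log(m_iD/N)$ at $a_i$. Hence
\begin{equation}\label{yes}
I_\delta(\nu)\le nN\log D-m\log N+m\log\big(m(k+1)(n+1)\big).
\end{equation}

Suppose that no splitting exists. Apply Lemma \ref{entrance} to an optimal
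symmetric decomposition. Each $\pi(a_i)$ is one of the $v_j$. The resulting
groups do not all have sum $B$, so
\[
\sum_ic(a_i\pi(a_i))\le\sum_j\min\Big\{B,\sum_{i:\,\pi(a_i)=v_j}m_i\Big\}\le m-1.
\]
Use \eqref{T2} at each $a_i$ with $v=b_i$, and note that
$N\log(D-1/N)\ge N\log D-1$. We get
\begin{equation}\label{no}
I_\delta(\nu)\ge nN\log D-(m-1)\log N-n+m\log(1-s).
\end{equation}

Take $N=2^{Cm^2}$, with $C$ a large integer depending only on $\delta$. Then the
bound \eqref{no} exceeds the bound \eqref{yes} by at least $1$. Now divide $\nu$
by its mass $2(nN+m)$ and take $\varepsilon=1/(10(nN+m))$. The input has
polynomial size, and the two normalized bounds can be evaluated to within
$\varepsilon$ in polynomial time. They differ by at least $5\varepsilon$, so an
$\varepsilon$-approximation of the rate decides whether a splitting exists.
\end{proof}

\section{Supplementary results and proofs}\label{s5}

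\subsection{Proofs in Section \ref{s2}}

\begin{proof}[Proof of Lemma \ref{basic}]
(a) A $K$-decomposition can exist only if $\theta$ is balanced on $K$. In that
case one piece with $F\supset E(K)$ suffices. The cost depends on $F_j$ only
through $F_j\cap E(K)$. By subadditivity, merging pieces for which this set is
the same does not increase the cost. So only finitely many sequences
$(F_j\cap E(K))_j$ need to be considered. For each of them, the constraints on
$(\theta,\theta_1,\dots,\theta_m)$ are closed, the $\theta_j$ are bounded by
$\theta$, and the cost is continuous. This gives attainment and lower
semicontinuity. If $K\subset K'$, a $K'$-decomposition restricts to a
$K$-decomposition, whose cost is no larger since $h\ge0$.

(b) The pieces of a $K$-decomposition are bounded by $\theta$. So they also form
a $K'$-decomposition with the same cost, for every $K'\supset K$.

(c) Every circulation with marginal $\nu$ satisfies the hypothesis of (b), so a
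minimizer exists by (a). For a finitely supported circulation carried by $F$,
\[
\sum_xh_{F,x}(\theta)=\sum_{x,y}\theta(x,y)\log\theta(x,y)
-\sum_x\theta(x)\log\frac{\theta(x)}{D_F(x)}.
\]
Reversing all edges changes neither this expression nor $T\theta$. By convexity
we may replace each piece by the average of itself and its reversal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entrance}]
Choose a spanning tree of $F_1$, extend it to a spanning tree of $F_2$, and so
on. Then $x\pi(x)\in F_j$ for every $x\in V(F_j)\setminus\{x_0\}$. For
$x\in V(F_j)$ and $\alpha\in\mathcal A_x^{\pi(x)}$, it follows that
\[
\sum_{y:\,xy\in F_j}\alpha_y\le d(x)-(1-s)\big(d(x)-d_{F_j}(x)\big)=D_{F_j}(x).
\]
The log-sum inequality gives
$h_{F_j,x}(\theta_j)\ge\sum_y\theta_j(x,y)\log\alpha_y$. If $x\notin V(F_j)$,
both sides vanish. Sum over $j$ and maximize over $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
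Write $d=d(x)$. Since $D_k(x)=d-(1-s)(d-k)$, the definition of $M$ says that
\[
\max_S\Big\{\sum_{y\in S}c_y+(1-s)M(d-|S|)\Big\}=dM.
\]
When $w=\varnothing$, allowing $S=\emptyset$ does not change this maximum. So
the left side equals $M\sum_y\alpha_y$, and $\alpha\in\mathcal A_x^w$. Note that
$c_y=\mu_y\alpha_y$ for all $y$, and that $\mu_y<M$ implies $y\ne w$ and
$\alpha_y=1-s$.

Let $\alpha'$ satisfy the constraints for a parameter $s'\in(0,1)$. Using
$\log t\le t-1$ and $\sum_y(\alpha'_y-\alpha_y)=0$, we get
\[
\sum_{y:\,c_y>0}c_y\log\frac{\alpha'_y}{\alpha_y}
\le\sum_y\mu_y(\alpha'_y-\alpha_y)
=\sum_y(M-\mu_y)(\alpha_y-\alpha'_y)\le(s'-s)\sum_y(M-\mu_y).
\]
In the first inequality, the terms with $c_y=0$ are nonnegative on the right.
Taking $s'=s$ shows that $\alpha$ is optimal. For general $s'$, the inequality
says that $\sum_y(M-\mu_y)$ is a supergradient of $J_x^w(c)$ at $s$. It is
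continuous in $s$, so it is the derivative. Finally $D_k(x)\ge sd$, so that
$\sum_y(M-\mu_y)\le dM\le|c|/s$.
\end{proof}

\subsection{Proofs in Section \ref{s3}}

\begin{proof}[Proof of Lemma \ref{truncate}]
Fix a window $K$ and an optimal $K$-decomposition $(F_j,\theta_j)_j$. Put
$\varepsilon_K=\sum_{x\notin K}\theta(x)$, which tends to $0$ as $K\uparrow V$.

\smallskip\noindent\textbf{Step 1: removing the flow through the boundary.}
Identify all vertices outside $K$ to one vertex, keeping parallel edges. Each
$\theta_j$ becomes a circulation on a finite graph, so it is a nonnegative
combination of simple directed cycles. Write $\theta_j=\theta_j'+\theta_j''$,
where $\theta_j'$ collects the cycles inside $K$.

The other cycles have total weight at most $\varepsilon_K$, summed over all $j$,
because each of them leaves the identified vertex once. Each uses a directed
edge at most once. Hence
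$\sum_j\theta_j''(e)\le\min\{\theta(e),\varepsilon_K\}$ for every $e\in\vec E$.
The finitely supported circulation $\theta'=\sum_j\theta_j'$ therefore satisfies
$\theta'\le\theta$ and
\[
|\theta-\theta'|\le\eta_K:=\varepsilon_K+\sum_{e\in\vec E}\min\{\theta(e),\varepsilon_K\}.
\]
By dominated convergence, $\eta_K\to0$.

\smallskip\noindent\textbf{Step 2: the change of cost.}
Let $\psi(u,v)=u\log\frac{u+v}u+v\log\frac{u+v}v$. Bounding $\theta_j'(x,y)$ and
$\theta''_j(x,y)$ by $\theta_j(x,y)$ inside the logarithms gives
\[
h_{F_j,x}(\theta_j')+h_{F_j,x}(\theta_j'')\le
h_{F_j,x}(\theta_j)+\psi\big(\theta_j'(x),\theta_j''(x)\big).
\]
The second term on the left is nonnegative. The function $\psi$ is concave and
homogeneous, hence superadditive, and it is nondecreasing in each variable.
Summing over $j$ and $x\in K$, and using Lemma \ref{basic}(b), we obtain
\[
\Lambda_\delta(\theta')\le\Lambda^K_\delta(\theta)+\psi(1,\eta_K)
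\le\Lambda_\delta(\theta)+\psi(1,\eta_K).
\]
The last term tends to $0$ as $K\uparrow V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{escape}]
Each weight $w_i(e)$ is eventually equal to some $w_\infty(e)\in\{1,\delta\}$.
Put $W(x)=\sum_{y\sim x}w_\infty(xy)$. Apply the strong law for martingales with
bounded increments to the number of crossings of each directed edge. Almost
surely, every limit point $\theta$ of $(\LL^n)$ satisfies
\[
\theta(x,y)=\theta(x)\,w_\infty(xy)/W(x)\qquad\text{for all }x\sim y.
\]
Such a limit point is also a circulation. Hence $f(x)=\theta(x)/W(x)$ is
harmonic for the conductances $w_\infty$. It is nonnegative and summable, so it
attains its maximum. By the maximum principle it is constant. Since $V$ is
infinite, $f=0$.
\end{proof}

\end{document}
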